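\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rv}{{\bf r}}
\newcommand{\xv}{{\bf x}}
\newcommand{\nv}{\hat{\bf n}}
\newcommand{\pol}{\hat{\bf e}}
\newcommand{\Gs}{{\sf G}}
\newcommand{\Js}{{\sf J}}
\newcommand{\Rs}{{\sf R}}
\newcommand{\Ac}{{\cal A}}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\tr}{{\rm tr}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Scattering of light in a paired Fermi-Dirac gas:\\
a controlled density expansion with recurrent scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the optical response of a two-component Fermi-Dirac gas with
zero-range interactions of any strength. The atoms are stationary point dipoles
with an $f=1/2\rightarrow3/2$ transition. We use no decorrelation approximation,
mean-field state, or cutoff. The response of singlet and triplet pairs is found in
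closed form, and we prove a bound, uniform in the detuning, on all processes
involving three or more atoms. For a finite cloud with the standard short-distance
correlations this gives the response exactly through second order in $k_F/k$, the
ratio of the Fermi and optical wave numbers. The leading correction is Tan's
contact times a universal function of the detuning. It replaces the
logarithmically divergent line shift of the existing theory, lowers the resonant
extinction, and produces asymmetric wings that fall off as the $-4/3$ power of the
detuning. At unitarity the second-order correction is fixed by the density and
spin structure functions of Bragg spectroscopy.
\end{abstract}
\maketitle

\section{Introduction}

Light scattered by a cold gas is sensitive to the positions of neighboring atoms.
In an ideal Fermi-Dirac (FD) gas the exclusion principle narrows the absorption
line. At a low density $\rho$ the relative change is of order
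$(k_F/k)^2\propto\rho^{2/3}$, where $k_F$ and $k$ are the Fermi and the optical
wave numbers \cite{RJ99}.

Ruostekoski \cite{RUO00,RUO99} extended the theory to a gas with
Bardeen-Cooper-Schrieffer (BCS) pairing and found a broadened and shifted line.
His susceptibility rests on a mean-field ground state and on a decorrelation
approximation, in which two atoms exchange a photon only once. The line shift
diverges logarithmically and was estimated with a cutoff. A rigorous density
expansion for the paired gas was left open.

The repeated exchange of a photon, or recurrent scattering, can be summed for two
atoms with a nondegenerate ground state. This gives the density expansions of
Refs.~\cite{TIG90,MOR95}, which have been developed further for classical gases at
rest \cite{CHE16,KWO19} and in thermal motion \cite{SCH26}. We follow the same
idea. Those expansions are formal, however, and they count each additional atom as
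a factor $\rho/k^3$. They also do not include the spin correlations that matter
for a degenerate ground level \cite{LEE16,SUT17}.

In a paired gas the counting is different. The number of pairs closer than $r$
grows as $r$ instead of $r^3$, with a coefficient given by Tan's contact
\cite{TAN08,WER12}. If $a$ is the scattering length and $k_Fa$ is held fixed, a
fraction of order $k_F/k\propto\rho^{1/3}$ of the atoms has a partner within
$1/k$. At such distances the dipole-dipole coupling is comparable to the linewidth
or larger. All orders of recurrent scattering therefore contribute already to the
{\it leading} correction.

The contact is known to set the strength of individual photoassociation lines
\cite{WER09,KON21}. Quasistatic estimates relate pair absorption at large
detunings to the pair correlation function \cite{MAR21}, and an effect of
interactions on off-resonant scattering has been observed in a Bose gas
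\cite{KON25}. To our knowledge the complex susceptibility of an interacting FD gas
has not been obtained across the line in a controlled way.

In this paper we obtain the optical response through second order in $k_F/k$, for
any $k_Fa$ and temperature. The main result is Eq.~(\ref{main}). It follows from
the exact response of two atoms [Eqs.~(\ref{Ts}) and (\ref{Tt})] and from an
inequality for everything that the two-atom terms leave out [Eq.~(\ref{cluster})].
The error estimate is proved for a cloud with a fixed number of atoms. The bulk
susceptibility is then read off term by term, as is customary.

In Sec.~\ref{sec:ground} we state the properties of the gas that we need. The
light is introduced in Sec.~\ref{sec:bas}. In Sec.~\ref{sec:pol} we solve the
two-atom problem and bound the remainder. The density expansion and the line shape
are derived in Sec.~\ref{sec:sus} and compared with the earlier theory in
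Sec.~\ref{sec:sum}. Section~\ref{sec:bragg} relates the second-order term to Bragg
spectroscopy, and Sec.~\ref{sec:con} contains our conclusions.

\section{Ground-state atoms}
\label{sec:ground}

\subsection{Model}

We consider $N$ fermionic atoms with a degenerate $f=1/2$ ground level in a
container of diameter $L$. The sublevels $\up$ and $\down$ interact through a
zero-range potential with the scattering length $a$. The density matrix is taken
to be invariant under a common rotation of all spins, as it is in thermal
equilibrium at zero magnetic field. The gas may be normal or superfluid. In a
homogeneous gas the total density is $n=2\rho$, and $k_F=(6\pi^2\rho)^{1/3}$.

By the low-density limit we mean that $L$, $a$, and the thermal wavelength are
enlarged by a common factor. This is the same as letting $k\rightarrow\infty$ in a
fixed atomic state, so that powers of $1/k$ are powers of $k_F/k$.

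\subsection{Pair correlations}

Because of the rotational invariance, the spin state of two atoms at given
positions is a mixture of the singlet and an unpolarized triplet. Let $p_s(r)dr$
and $p_t(r)dr$ be the mean numbers of singlet and triplet pairs with a separation
in $dr$. We assume two short-distance properties.

The first is that, for some $\eta>0$,
\begin{equation}
p_s(r)={I\over4\pi}\Big(1-{2r\over a}\Big)+O(r^{1+\eta}),\qquad
p_t(r)=O(r^{1+\eta})\,.
\label{tan}
\end{equation}
This is Tan's relation for the pair distribution \cite{TAN08,WER12}, and $I$ is
the total contact. We write $C$ for the contact per unit volume.

The second concerns the mean number ${\cal N}(R,R')$ of triples of atoms whose
shortest side is below $R$ and whose longest side is below $R'$:
\begin{equation}
{\cal N}(R,R')\le c_3\,R\,R'^3\qquad(R,R'\le L)\,.
\label{triple}
\end{equation}
This is the scaling for a close pair and an independently placed third atom. For
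equal-mass fermions it is a generous bound, since the three-body solution
\cite{PET04} gives $RR'^{4.55}$ at short distances. Equations (\ref{tan}) and
(\ref{triple}) are standard properties of the zero-range gas, and we do not
rederive them. They also hold for the ideal gas, with $I=0$.

For a homogeneous gas of volume $V$ we write $p_{s,t}=2\pi r^2V\rho_{s,t}$. At
large distances $\rho_s\rightarrow n^2/4$ and $\rho_t\rightarrow3n^2/4$. As an
example, Wick's theorem gives for the BCS state
\begin{equation}
\rho_s=\rho^2+\varphi^2+2|F|^2,\qquad\rho_t=3(\rho^2-\varphi^2)\,,
\label{bcs}
\end{equation}
where $\varphi(r)=\langle\psi^\dagger_\up(\rv)\psi_\up(0)\rangle$ and
$F(r)=\langle\psi_\down(\rv)\psi_\up(0)\rangle$. In that approximation
$C=m^2\Delta^2/\hbar^4$, with the atomic mass $m$ and the gap $\Delta$. We use
Eq.~(\ref{bcs}) only for comparison.

\section{Light propagation}

\subsection{Basic relations}
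\label{sec:bas}

We adopt the optical model of Refs.~\cite{RUO00,RJ97}. The atoms are point
dipoles, the light is weak, and the center-of-mass motion is neglected during the
excitation. The $s$-wave interaction enters through the initial state. Short-range
forces in the excited state are discussed in Sec.~\ref{sec:sum}.

Let $\delta$ be the detuning and $\gamma$ the half width of an isolated atom. We
define
\begin{equation}
z=\delta/\gamma,\qquad\zeta=z+i,\qquad\xv=k\rv\,.
\end{equation}
In units of $k^3/6\pi$ the dipole radiation kernel $\Gs(\xv)$ has the eigenvalues
\begin{equation}
g_\perp={3\over2}e^{ix}\Big({1\over x}+{i\over x^2}-{1\over x^3}\Big),\qquad
g_\parallel=3e^{ix}\Big({1\over x^3}-{i\over x^2}\Big)
\end{equation}
perpendicular and parallel to $\xv$. Its imaginary part is
\begin{equation}
\Js(\xv)={3\over8\pi}\int d\Omega\,(1-\nv\nv)\,e^{i\nv\cdot\xv}\,.
\label{J}
\end{equation}
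The eigenvalues of $\Js$ are $J_\perp=j_0-j_2/2=1-x^2/5+\ldots$ and
$J_\parallel=j_0+j_2=1-x^2/10+\ldots$, where the $j_l$ are spherical Bessel
functions. Each is an average of $\cos(\nv\cdot\xv)$ with a positive weight.

We identify the excited level with the subspace of angular momentum $3/2$ in the
product of a polarization vector and the ground-state spin. For atom $j$ the
projector on this subspace is
$(\Pi_j)_{ab}=\delta_{ab}-\sigma_{ja}\sigma_{jb}/3$, in terms of Pauli matrices.
Let $\Psi$ be the initial wave function and $y_j=\Pi_jy_j$ the amplitude for atom
$j$ to be excited. To first order in the driving displacement ${\bf D}^+_F$,
\begin{equation}
\dot y_j=i\gamma\Big[\zeta y_j+\sum_{l\ne j}\Pi_j\Gs(\xv_j-\xv_l)\,y_l
+{6\pi\over k^3}\Pi_j{\bf D}^+_F(\rv_j)\Psi\Big]\,,
\label{eom}
\end{equation}
and the mean dipole of the atom is $\langle\Psi|y_j\rangle$. The positions are
parameters here. Each $y_j$ depends on the spins of all atoms, so Raman processes
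are included.

For a set $S$ of atoms let $\Gs_S$ be the $3|S|\times3|S|$ matrix with the
off-diagonal blocks $\Gs(\xv_j-\xv_l)$ and the diagonal blocks $i$. Let
$\Js_S=\im\Gs_S$ and $\Pi_S=\bigoplus_j\Pi_j$. The steady state of Eq.~(\ref{eom})
is given by
\begin{equation}
\Rs_S=\Pi_S\,[\Pi_S(z+\Gs_S)\Pi_S]^{-1}\,\Pi_S\,,
\end{equation}
where the inverse is taken on the range of $\Pi_S$.

We drive the atoms with a plane wave and average the forward amplitude over the
direction and the polarization $\pol$ of the wave. For an isotropic sample the
average changes nothing. By Eq.~(\ref{J}) the mean of
$\pol\pol^*e^{i{\bf k}\cdot\rv}$ is $\Js/3$, so the amplitude is
\begin{equation}
\hat A_S={1\over3}\tr(\Js_S\Rs_S)\,.
\label{A}
\end{equation}
The trace runs over the $3|S|$ indices and leaves an operator on the spins. We
write $\hat A$ for the whole cloud and $\Ac=\langle\hat A\rangle$ for its
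expectation value over spins and positions. The forward polarizability of the
cloud is $-6\pi\Ac/k^3$, and its extinction cross section is $-6\pi\,\im\Ac/k^2$.
For one atom $\hat A_j=2/(3\zeta)$, which gives the column density susceptibility
\begin{equation}
\chi_0=-{4\pi n\over k^3\zeta}\,.
\end{equation}

The conservation of energy bounds these quantities. For distinct positions $\Js_S$
is positive definite. Indeed, by Eq.~(\ref{J}) its quadratic form is the power
radiated by a set of classical dipoles. If the far field vanishes, Rellich's lemma
makes the field vanish everywhere outside the dipoles, and all the dipoles are
zero. Hence $\Rs_S$ exists for every real $z$.

Now set $y=\Rs_S\Js_S^{1/2}v$ for an arbitrary vector $v$. The imaginary part of
$\langle y|z+\Gs_S|y\rangle=\langle y|\Js_S^{1/2}|v\rangle$ gives
$\|\Js_S^{1/2}y\|^2\le\|\Js_S^{1/2}y\|\,\|v\|$. Therefore
\begin{equation}
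t_S\equiv\Js_S^{1/2}\Rs_S\Js_S^{1/2},\qquad\|t_S\|\le1,\qquad
\|\hat A_S\|={1\over3}\|\tr\,t_S\|\le|S|\,.
\label{unit}
\end{equation}
This is the unitarity limit. It holds however narrow the subradiant resonances
are.

\subsection{Atomic polarization}
\label{sec:pol}

\subsubsection{Two atoms}

Let $X$ exchange the spins of two atoms, and write $y_2=Xy_2'$. Then $y_1$ and
$y_2'$ lie in the same eight-dimensional space. The combinations $y_1\pm y_2'$
decouple and have the resolvents $(\zeta\pm W)^{-1}$, where $W=\Pi_1\Gs X\Pi_1$.

Take an initial spin state $\xi$ with $X\xi=\epsilon\xi$, so that $\epsilon=-1$
for the singlet and $\epsilon=1$ for a triplet. The two combinations are driven
with the weights $1\pm\epsilon\cos({\bf k}\cdot\rv)$. With the quantization axis
along $\rv$, Eq.~(\ref{A}) becomes
\begin{equation}
\langle\xi|\hat A_{12}|\xi\rangle={1\over3}\sum_{\tau=\pm1}\sum_{q=0,\pm1}
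(1+\tau J_q)\,\langle q,\xi|\Pi_1(\zeta+\tau\epsilon W)^{-1}\Pi_1|q,\xi\rangle\,.
\label{two}
\end{equation}
Here $q$ labels the spherical polarizations, with $J_0=J_\parallel$ and
$J_{\pm1}=J_\perp$.

The excited sublevels are $|{3\over2}\rangle=|1,\up\rangle$,
$|{1\over2}\rangle=\sqrt{2/3}\,|0,\up\rangle+\sqrt{1/3}\,|1,\down\rangle$, and
their mirror images. The operator $W$ conserves the total magnetic quantum number
$M$, and its blocks for $M$ and $-M$ are equal. Listing the spin of the second
atom last, we find
\begin{align}
M=2:\quad&|\tfrac32,\up\rangle, & W&=g_\perp\,,\nonumber\\
M=1:\quad&|\tfrac32,\down\rangle,\ |\tfrac12,\up\rangle, &
W&=\begin{pmatrix}0&g_\perp/\sqrt3\\ g_\perp/\sqrt3&2g_\parallel/3\end{pmatrix},
\label{blocks}\\
M=0:\quad&|\pm\rangle=(|\tfrac12,\down\rangle\pm|{-\tfrac12},\up\rangle)/\sqrt2, &
W&=(g_\perp\pm2g_\parallel)/3\,.\nonumber
\end{align}
The vectors $\Pi_1|q,\xi\rangle$ are as follows, with $q=-1$ obtained by
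reflection:
\begin{center}
\begin{tabular}{lcc}
\hline
$\xi$ & $q=1$ & $q=0$\\
\hline
singlet & $(|\frac32,\down\rangle-|\frac12,\up\rangle/\sqrt3)/\sqrt2$ &
$\sqrt{2/3}\,|-\rangle$\\
$\up\up$ & $|\frac32,\up\rangle$ & $\sqrt{2/3}\,|\frac12,\up\rangle$\\
$(\up\down+\down\up)/\sqrt2$\quad &
$(|\frac32,\down\rangle+|\frac12,\up\rangle/\sqrt3)/\sqrt2$\quad &
$\sqrt{2/3}\,|+\rangle$\\
$\down\down$ & $|\frac12,\down\rangle/\sqrt3$ &
$\sqrt{2/3}\,|{-\frac12},\down\rangle$\\
\hline
\end{tabular}
\end{center}

We define
\begin{equation}
D_\tau=3\zeta^2+2\tau g_\parallel\zeta-g_\perp^2,\qquad
E^\pm_\tau=3\zeta+\tau(g_\perp\pm2g_\parallel)\,.
\end{equation}
Equation (\ref{two}) then gives, for the singlet and for the average of the three
triplet states,
\begin{align}
T_s={}&{2\over3}\sum_\tau\Big[{1+\tau J_\parallel\over E^-_{-\tau}}
+(1+\tau J_\perp){2\zeta-\tau(g_\perp+g_\parallel)\over D_{-\tau}}\Big]\,,
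\label{Ts}\\
T_t={}&{1\over9}\sum_\tau\Big\{(1+\tau J_\perp)\Big[{2\over\zeta+\tau g_\perp}
+{4\zeta+2\tau(g_\parallel-g_\perp)\over D_\tau}
+{1\over E^+_\tau}+{1\over E^-_\tau}\Big]
+(1+\tau J_\parallel)\Big[{4\zeta\over D_\tau}+{2\over E^+_\tau}\Big]\Big\}\,.
\label{Tt}
\end{align}
The excess over two independent atoms is
\begin{equation}
u_{s,t}(x)=T_{s,t}(x)-{4\over3\zeta}\,.
\end{equation}
By Eq.~(\ref{unit}) it is bounded at all separations.

To first order in $\Gs$ these expressions reduce to
\begin{equation}
u^{(1)}=u_0-{2\langle\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\rangle
\over81\zeta^2}\,\tr[\Js(\tr\,\Gs-\Gs)],\qquad
u_0=-{8\over27\zeta^2}\tr(\Js\Gs)\,,
\label{first}
\end{equation}
with $\langle\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\rangle=-3$ or $1$. The
same formula follows directly from $\Pi_1\Gs\Pi_2$ in the Cartesian basis, which
checks the algebra. At large $x$ we have
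$J_\perp g_\perp\simeq9i(1-e^{2ix})/(8x^2)$, while the second-order terms are
proportional to $g_\perp^2\simeq9e^{2ix}/(4x^2)$. Thus
\begin{equation}
x^2u_s=-{i\over2\zeta^2}+B_se^{2ix}+O(x^{-1}),\qquad
x^2u_t=-{13i\over18\zeta^2}+B_te^{2ix}+O(x^{-1})\,,
\label{tail}
\end{equation}
where $B_s$ and $B_t$ depend only on $z$.

\subsubsection{Error of the pair approximation}

Let $\hat u_{jl}=\hat A_{\{j,l\}}-\hat A_j-\hat A_l$ and
$w_{jl}=1/(1+|\xv_j-\xv_l|)$. We show that for all distinct positions and all real
$z$,
\begin{equation}
\Big\|\hat A-\sum_j\hat A_j-\sum_{j<l}\hat u_{jl}\Big\|\le cN^5\,\Theta,\qquad
\Theta=\sum_{j<l<m}w_{jl}w_{lm}w_{mj}\,.
\label{cluster}
\end{equation}
Here and below $c$ denotes a numerical constant that may change from line to line.
An expansion in single scattering events cannot give this result, because $\Gs$
and $\Rs_S$ are both unbounded for close atoms. We expand in the bounded operators
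$t_S$.

We first estimate the coupling between two disjoint groups $P$ and $Q$ of one or
two atoms each. Let $d_{PQ}\ge4$ be the smallest $|\xv_j-\xv_l|$ between the
groups. Let $\Gs_{PQ}$ be the block of the kernel that connects them, and set
$\tilde\Gs_{PQ}=\Js_P^{-1/2}\Gs_{PQ}\Js_Q^{-1/2}$. Define $\tilde\Js_{PQ}$ in the
same way. Then, with a numerical constant $c_0$,
\begin{equation}
\|\tilde\Gs_{PQ}\|,\ \|\tilde\Js_{PQ}\|\le c_0/d_{PQ}\,.
\label{coupling}
\end{equation}
To see this, note that for a pair of size $x$ the eigenvalues of $\Js_P$ are
$1\pm J_q(x)$, on the symmetric and antisymmetric combinations of the two dipoles.
They are bounded away from zero, except for the antisymmetric ones at $x<1$, which
exceed $cx^2$. In that case the factor $1/x$ from $\Js_P^{-1/2}$ multiplies the
difference of $\Gs$ between the two atoms. This difference is at most $x$ times
the largest gradient of $\Gs$ on the segment joining them. If both groups are
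close pairs, a second derivative appears. The kernel and its first two derivatives
are $O(1/d_{PQ})$ between the segments, which proves Eq.~(\ref{coupling}).

Now let $x_0=N\max(4,2c_0)$, and call two atoms linked if $|\xv_j-\xv_l|<x_0$.
Suppose that some atom has two links. Then $\Theta\ge(1+2x_0)^{-3}$, while by
Eq.~(\ref{unit}) the left side of Eq.~(\ref{cluster}) is at most $2N^2$. The
inequality follows in this case.

Otherwise the cloud divides into groups that are single atoms or linked pairs,
with all $d_{PQ}\ge x_0$. Every distance between an atom of $P$ and an atom of $Q$
then lies between $d_{PQ}$ and $3d_{PQ}$. Let $t=\bigoplus_Pt_P$,
$\tilde\Gs_{PP}=0$, and $\tilde\Js_{PP}=1$. The resolvent identity gives
\begin{equation}
\hat A={1\over3}\sum_{p=0}^\infty\tr[\tilde\Js\,t\,(-\tilde\Gs\,t)^p]\,.
\label{series}
\end{equation}
The series converges because $\|\tilde\Gs\|\le Nc_0/x_0\le1/2$.

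Written in blocks, each term is a closed walk on the groups. A walk with a given
starting point and $m\ge2$ steps appears twice, since the block of $\tilde\Js$ may
be diagonal or may supply one step. By Eqs.~(\ref{unit}) and (\ref{coupling}) each
appearance has a norm of at most $2\prod(c_0/d)$, where the product runs over the
steps. We sort the walks by the number of groups that they visit.

(i) The walks with no steps sum to $\sum_P\hat A_P$. They account for all
$\hat A_j$ and for the $\hat u_{jl}$ of the linked pairs.

(ii) The walks that visit exactly $P$ and $Q$ sum to
$\hat A_{P\cup Q}-\hat A_P-\hat A_Q$, whose norm is at most $c/d_{PQ}^2$. For two
single atoms this is exactly $\hat u_{jl}$. If $P=\{j,j'\}$ is a pair, we count as
errors both this sum and the terms $\hat u$ between $P$ and $Q$, which obey the
same bound. For $l\in Q$ we have $1/d_{PQ}^2\le cx_0\,w_{jj'}w_{j'l}w_{lj}$.
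Different choices of $\{P,Q\}$ give different triples, so these errors add up to
at most $cN\Theta$.

(iii) A closed walk of $m$ steps that visits three or more groups contains two
cyclically consecutive steps $P\rightarrow Q\rightarrow P'$ with $P'\ne P$. The
other $m-2$ steps lead from $P'$ back to $P$. We choose one atom in each group and
apply the triangle inequality. It shows that one of these steps has
$d\ge d_{PP'}/(3m)$. The norm of the term is therefore at most
\begin{equation}
{6mc_0^3\,(c_0/x_0)^{m-3}\over d_{PQ}\,d_{QP'}\,d_{P'P}}\,.
\end{equation}
There are at most $mN^{m-3}$ such walks for given $P$, $Q$, and $P'$. Since
$\sum_mm^22^{-m}$ converges, all these walks contribute at most $c\Theta$. This
completes the proof of Eq.~(\ref{cluster}).

\subsection{Electric susceptibility}
\label{sec:sus}

\subsubsection{Density expansion}

We now average Eq.~(\ref{cluster}) over the atomic state. The middle side of a
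triangle is at least half of the longest one. With $w(r)=1/(1+kr)$, each term of
$\Theta$ is thus at most $2w(r_{\rm min})w^2(r_{\rm max})$. We write $w$ and $w^2$
as integrals of their derivatives and use Eq.~(\ref{triple}) to obtain
\begin{equation}
\langle\Theta\rangle\le2c_3\int_0^Lw(R)\,dR\int_0^L3R'^2w^2(R')\,dR'
\le{6c_3L\ln(1+kL)\over k^3}\,.
\end{equation}
It follows that, uniformly in the detuning,
\begin{equation}
\Ac={2N\over3\zeta}+\int_0^\infty dr\,[p_s(r)u_s(kr)+p_t(r)u_t(kr)]
+O\Big({\ln kL\over k^3}\Big)\,.
\label{pairform}
\end{equation}

To expand the integral we choose any length $\ell$ and define
\begin{equation}
\tilde p_s(r)=p_s(r)-{I\over4\pi}\Big[1-{2r\over a}\theta(\ell-r)\Big]\,,
\end{equation}
where $\theta$ is the step function. The two subtracted terms lead to the
functions
\begin{equation}
\Phi_1(z)=\int_0^\infty u_s\,dx,\qquad
\Phi_2(z)=\lim_{Y\rightarrow\infty}\Big[\int_0^Yxu_s\,dx
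+{i\ln Y\over2\zeta^2}\Big]\,.
\label{Phi}
\end{equation}
Both exist because $u_s$ is bounded and obeys Eq.~(\ref{tail}).

By Eq.~(\ref{tan}) the functions $\tilde p_s/r^2$ and $p_t/r^2$ are integrable. In
Eq.~(\ref{pairform}) they multiply $k^{-2}$ times the bounded functions
$(kr)^2u_{s,t}(kr)$. We insert Eq.~(\ref{tail}) and let $k\rightarrow\infty$. The
oscillating parts vanish by the Riemann-Lebesgue lemma, and the remainders vanish
by dominated convergence. For every fixed real $z$ we arrive at our main result,
\begin{equation}
\Ac={2N\over3\zeta}+{I\over4\pi k}\Phi_1(z)
-{I\over2\pi ak^2}\Big[\Phi_2(z)-{i\ln k\ell\over2\zeta^2}\Big]
-{i\Lambda\over\zeta^2k^2}+o(k^{-2})\,,
\label{main}
\end{equation}
where
\begin{equation}
\Lambda=\int_0^\infty{dr\over r^2}\Big[{1\over2}\tilde p_s(r)
+{13\over18}p_t(r)\Big]\,.
\end{equation}
The length $\ell$ cancels between the logarithm and $\Lambda$. The functions
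$\Phi_1$ and $\Phi_2$ are one-dimensional integrals of the elementary expression
(\ref{Ts}), and they do not depend on the gas. Through second order, the state of
the gas enters the whole complex line shape only through the two numbers $I$ and
$\Lambda$. The expansion of the integral presupposes $k|a|\gg1$ when $I\ne0$. For
smaller $k|a|$ one should use Eq.~(\ref{pairform}).

\subsubsection{Homogeneous gas}

Part of $\Lambda$ describes the shadowing of atoms by distant atoms, which
Maxwell's equations already contain. To separate it we compare the cloud with a
continuous medium of susceptibility $\chi$ and volume $V$. In the second Born
approximation the forward polarizability of the medium is
\begin{equation}
\chi V-{\chi_0^2V\over3}-{3\pi n^2\over k^3}\int_V\int_Vd^3r\,d^3r'\,
u_0(k|\rv-\rv'|)\,.
\end{equation}
The second term comes from the delta function in the dipole field. We equate this
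expression to $-6\pi\Ac/k^3$ from Eq.~(\ref{pairform}) and let
$V\rightarrow\infty$ in each term:
\begin{equation}
\chi=\chi_0\Big(1+{\chi_0\over3}-\Sigma\Big),\qquad
\Sigma=-{3\zeta\over4n}\int d^3r\,[\rho_su_s+\rho_tu_t-n^2u_0]\,.
\label{chi}
\end{equation}
The tail proportional to $e^{2ikr}$ is integrated with the usual convergence
factor. The Lorentz-Lorenz term $\chi_0/3$ is of third order in $k_F/k$, like the
neglected three-atom terms. Through second order,
\begin{equation}
{\chi\over\chi_0}=1+{3\zeta C\over8\pi nk}\Phi_1
-{3\zeta C\over4\pi nak^2}\Big[\Phi_2-{i\ln k\ell\over2\zeta^2}\Big]
-{3i\Lambda_b\over2\zeta nk^2}\,,
\label{chiexp}
\end{equation}
with
\begin{equation}
\Lambda_b=2\pi\int_0^\infty dr\Big\{{\rho_s\over2}+{13\rho_t\over18}
-{2n^2\over3}-{C\over16\pi^2}\Big[{1\over r^2}-{2\theta(\ell-r)\over ar}\Big]
\Big\}\,.
\label{Lb}
\end{equation}
At fixed $k_Fa$ and reduced temperature $C/n\propto k_F$. The leading correction
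is then proportional to $\rho^{1/3}$, and it dominates both the $\rho^{2/3}$
correction of the ideal FD gas and the $\rho$ correction of a classical gas.

\subsubsection{Line shape}

The leading change of the extinction is proportional to $-\im\Phi_1$. We first
evaluate it in the wings. For $x\rightarrow0$ we have $g_\perp\simeq-3/(2x^3)$,
$g_\parallel\simeq3/x^3$, and $J_q\simeq1$, so that only $\tau=1$ remains in
Eq.~(\ref{two}). Diagonalizing Eq.~(\ref{blocks}) gives
\begin{equation}
T_s\simeq{4\over3}\sum_{m=1}^3{f_m\over z+3\lambda_m/(2x^3)}\,,
\label{near}
\end{equation}
\begin{equation}
\lambda_1={5\over3},\quad f_1={1\over3};\qquad
\lambda_{2,3}={-2\pm\sqrt7\over3},\quad
f_{2,3}={1\over3}\Big(1\mp{1\over2\sqrt7}\Big)\,.
\end{equation}
The $\lambda_m$ agree in magnitude with the known long-range coefficients of the
$0_u^+$ and $1_u$ states at an $S_{1/2}+P_{3/2}$ asymptote \cite{MOV77}.

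We substitute $x=|z|^{-1/3}s$ in Eq.~(\ref{Phi}) and let $|z|\rightarrow\infty$.
The limit of $zu_s$ has simple poles at real $s$. The exact denominators have
positive imaginary parts on the real axis, so the exact poles lie on the side
prescribed by $z\rightarrow z+i0$. For each term we indent the contour on the
opposite side. The convergence is then uniform on bounded parts of the contour,
and the terms with $\tau=-1$ vanish because $1-J_q=O(x^2)$. At large $s$ and
$x\le1$ we have $|zu_s|\le c/s^3$. The region $x\ge1$ contributes $O(z^{-2})$ to
$\Phi_1$.

We may therefore integrate Eq.~(\ref{near}). With
$\int_0^\infty b\,dx/(x^3+b)=2\pi b^{1/3}/(3\sqrt3)$ on the principal branch,
\begin{equation}
\Phi_1(z)=-{8\pi\over9\sqrt3\,z}\sum_mf_m
\Big[{3\lambda_m\over2(z+i0)}\Big]^{1/3}+o(|z|^{-4/3})\,.
\end{equation}
Thus $-\im\Phi_1\simeq K_\pm|z|^{-4/3}$ for $z\rightarrow\pm\infty$, where
\begin{align}
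K_+&={4\pi\over27}\Big(1+{1\over2\sqrt7}\Big)\Big({\sqrt7+2\over2}\Big)^{1/3}
\simeq0.733\,,\\
K_-&={4\pi\over27}\Big[\Big({5\over2}\Big)^{1/3}
+\Big(1-{1\over2\sqrt7}\Big)\Big({\sqrt7-2\over2}\Big)^{1/3}\Big]\simeq0.891\,.
\end{align}
The exponent is the one that the quasistatic argument of Ref.~\cite{MAR21} gives
for a pair correlation proportional to $1/r^2$. The ratio of this wing to the
atomic Lorentzian is $(3K_\pm/8\pi)(C/nk)|z|^{2/3}$. For the measured
low-temperature value $C/(nk_F)\approx3$ at unitarity \cite{MUK19} and for
$k_F/k=0.3$, the asymptotic ratio reaches one at $|z|$ of about 40.

The weight in the wings is taken from the center of the line. For each $x$ the
function $T_s$ is analytic for $\im z>0$ and behaves as $4/(3z)$ at infinity, so
that $\int\im u_s\,dz=0$. The double integral over $x$ and $z$ converges
absolutely. For $x\le1$ this follows from $\im T_s\le0$, and for $x\ge1$ from
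$|u_s|\le c/|\zeta x|^2$. Hence
\begin{equation}
\int_{-\infty}^\infty\im\Phi_1(z)\,dz=0\,.
\end{equation}

We can also determine the sign on resonance. For Hermitian $H$ and positive
$\Gamma$ we have $-\im(H+i\Gamma)^{-1}\le\Gamma^{-1}$, as is seen by factoring out
$\Gamma^{-1/2}$ on both sides. By Eq.~(\ref{two}), $-\im T_s$ at $z=0$ is then at
most the expression (\ref{Ts}) with $\zeta\rightarrow1$,
$g_\perp\rightarrow\mu\equiv J_\perp$, and
$g_\parallel\rightarrow\nu\equiv J_\parallel$. Summing over $\tau$ gives
\begin{equation}
-\im u_s\le-{8\mu(\alpha\mu+2\beta\nu)\over3Z},\qquad
Z=[9-(2\nu-\mu)^2][(3-\mu^2)^2-4\nu^2]\,.
\label{resbound}
\end{equation}
Here $\alpha=4-(1+\mu^2)(1+\nu^2)$ and $\beta=(2-\mu^2)(2-\nu^2)-1$, so that
$0\le\beta\le\alpha\le3$.

For $x\le\sqrt5$ we have $0\le1-x^2/5\le\mu\le\nu\le1$, by Eq.~(\ref{J}) and
$j_2\ge0$. Then $\alpha\ge2(1-\mu^2)$, $\beta\ge1-\mu^2$, and $Z\le81(1-\mu^2)$.
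The right side of Eq.~(\ref{resbound}) is at most $-32\mu^2/243$. Its integral
over this range is at most $-(32/243)(8\sqrt5/15)<-0.156$.

For $x\ge\sqrt5$ we have $\mu^2\le|g_\perp|^2\le0.45$ and
$\nu^2\le|g_\parallel|^2=9(x^{-4}+x^{-6})\le0.432$, which imply $Z>24$. Moreover
$-\mu(\alpha\mu+2\beta\nu)\le\beta^2\nu^2/\alpha\le3\nu^2$. The right side is now
at most $\nu^2/3$, and its integral is below $0.101$. Adding the two ranges we
find
\begin{equation}
-\im\Phi_1(0)<-0.05\,.
\end{equation}
To leading order a nonzero contact therefore always {\it lowers} the resonant
extinction. This bound discards the level shifts and is meant only to fix the
sign.

\subsection{Summary remarks}
\label{sec:sum}

The parameter $\Sigma_1$ of Ref.~\cite{RUO00} is recovered from Eq.~(\ref{chi}) by
replacing both $u_s$ and $u_t$ with $u_0$. At short distances $u_0\propto1/x$, and
its integral against the constant $p_s(0)$ is the logarithmic divergence of the
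line shift. The exact $u_s$ is bounded, because a sufficiently close pair is
shifted out of resonance. The divergence is thus an artifact of the decorrelation
approximation. Its finite replacement $\Phi_1$ cannot be represented by a shift
and a width, as the wings show. The correction must also be kept in the additive
form (\ref{chi}). Moving $\Sigma$ to a denominator would generate a term of order
$(k_F/k)^2$ that is absent from Eq.~(\ref{main}).

The replacement by $u_0$ also omits the spin exchange in Eq.~(\ref{first}). For
the BCS state (\ref{bcs}) the first three terms in Eq.~(\ref{Lb}) equal
$|F|^2-5\varphi^2/3$, whereas $u_0$ gives $4(|F|^2-\varphi^2)/3$. The difference
survives in the ideal gas. At zero temperature
$\varphi=3\rho j_1(k_Fr)/(k_Fr)$ and $\int_0^\infty\varphi^2dr=3\pi\rho^2/(5k_F)$,
so that $\Lambda_b=-nk_F^2/6$. By Eq.~(\ref{chiexp}) the half width of the line is
then
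\begin{equation}
\gamma\Big(1-{k_F^2\over4k^2}\Big)\,.
\end{equation}
Without spin exchange the coefficient would be $1/5$ instead of $1/4$.

The result does not depend on the forces at short range. Suppose that an arbitrary
Hermitian interaction acts in the excited state of a pair for $r<r_u$. The
derivation of Eq.~(\ref{unit}) is unchanged, so we still have $|T_{s,t}|\le2$. The
integral in Eq.~(\ref{pairform}) changes by at most
$4\int_0^{r_u}(p_s+p_t)\,dr\simeq Ir_u/\pi$, which is of order $kr_u$ relative to
$I/k$. For stationary atoms no separate collisional shift remains in the pair term
as $r_u\rightarrow0$. The possibility of such a suppression was pointed out in
Ref.~\cite{RUO00}.

\section{Bragg spectroscopy}
\label{sec:bragg}

Bragg spectroscopy measures the static structure functions of the density and of
the spin \cite{CAR06,KUH10,HOI12}. In our notation they are
\begin{align}
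S_n(q)&=1+{1\over n}\int d^3r\,e^{i{\bf q}\cdot\rv}(\rho_s+\rho_t-n^2)\,,\\
S_\sigma(q)&=1+{1\over n}\int d^3r\,e^{i{\bf q}\cdot\rv}(\rho_t/3-\rho_s)\,.
\end{align}
At large $q$ they approach $1\pm C/(4nq)$, which determines the contact.

They also determine $\Lambda_b$. An isotropic function $h$ and its Fourier
transform $\hat h$ satisfy
$\int_0^\infty h\,dr=(4\pi)^{-1}\int_0^\infty q\hat h\,dq$. The first three terms
in Eq.~(\ref{Lb}) equal
${2\over3}(\rho_s+\rho_t-n^2)+{1\over6}(\rho_t/3-\rho_s)$, and the transform of
$1/r^2$ is $2\pi^2/q$. At unitarity, where $1/a=0$, we obtain
\begin{equation}
{\chi\over\chi_0}=1+{3\zeta C\over8\pi nk}\Phi_1(z)
-{i\over8\zeta k^2}\int_0^\infty dq\,q
\Big[4S_n(q)+S_\sigma(q)-5-{3C\over4nq}\Big]\,.
\label{bragg}
\end{equation}
This relation between two kinds of spectroscopy has no adjustable parameter. As a
check, it also applies to the ideal gas at zero temperature, where $C=0$ and
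$S_n=S_\sigma=3q/(4k_F)-q^3/(16k_F^3)$ for $q<2k_F$. The integral is then
$-2k_F^2$, which reproduces the linewidth of Sec.~\ref{sec:sum}. For a superfluid
the calculated structure functions should include the collective mode, which the
static BCS state misses \cite{MIN01,CAS26}.

\section{Conclusions}
\label{sec:con}

We derived the optical response of an interacting FD gas through second order in
$k_F/k$, including recurrent scattering and spin exchange. The leading correction
is finite and proportional to the contact. It lowers the extinction on resonance
and transfers weight to wings that fall off as $|\delta|^{-4/3}$. The dependence
on $\Delta^2$ in the mean-field theory is, at this order, a dependence on the
contact. Since the contact is nonzero in the normal phase, the effect is not by
itself evidence of superfluidity.

The inequality (\ref{cluster}) holds for every atomic state, and the expansion
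(\ref{main}) requires in addition only the assumptions of Sec.~\ref{sec:ground}.
The constant in the error bound grows with $N$. We have not proved that the
low-density and thermodynamic limits commute, so the bulk formulas (\ref{chi}),
(\ref{chiexp}), and (\ref{bragg}) have the usual status of a cluster expansion.

We kept the stationary atoms and the degenerate level scheme of Ref.~\cite{RUO00}.
Atomic motion resolves the far red wing into photoassociation lines, which this
model does not describe. Experiments in a strong magnetic field require the
two-atom problem to be solved for the appropriate levels.

\end{document}
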